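# $N_\infty$ operads for $C_{q^mp^n}$ and solid partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotics of the logarithm of the number of homotopy types of $N_\infty$ operads for $C_{q^mp^n}$, as $m$ and $n$ grow at arbitrary rates. Up to a factor exponential in the number of subgroups, this number is the fourth root of the number of solid partitions in an $m\times m\times n\times n$ box. We extend this to any fixed number of primes, and to coprime extensions such as dihedral groups. For fixed $m$ we locate the exponential growth rate in $n$ to within a factor of three, and for $1\ll m\ll n$ we describe the typical operad.

## 1. Introduction

In what follows $p$ and $q$ are distinct primes, $[n]=\{0<1<\dots<n\}$, and logarithms are to base $2$. We write $B(a_1,\dots,a_D)$ for the number of down-sets in a product of chains with $a_1,\dots,a_D$ elements. Thus $B(a,b,c)$ counts boxed plane partitions and $B(a,b,c,d)$ counts boxed solid partitions.

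The $N_\infty$ operads of Blumberg–Hill [BH15] parametrize the commutative multiplications that a $G$-spectrum can carry. Their homotopy types are in bijection with the set $\mathsf{Tr}(G)$ of transfer systems for $G$ [BH15, GW18, BP21, Rub21, BBR21]. We are interested in the size of this set.

For $C_{p^n}$, the transfer systems form the Tamari lattice and are counted by a Catalan number [BBR21]. Balchin–MacBrough–Ormsby [BMO25] found recursions for $C_{qp^n}$ and $D_{p^n}$, and proposed the grid $[m]\times[n]\cong\operatorname{Sub}(C_{q^mp^n})$ as a next case. The saturated transfer systems on the grid were counted in [HMOO22]. Lower bounds for the full count follow from the lattice theory of Luo–Rognerud [LR24] and from the minimal generating sets of [ABB+25]. We know of no earlier matching upper bound.

We prove that, for all $m,n\geqslant1$,
$$
B(m,m,n,n)^{1/4}\ \leqslant\ |\mathsf{Tr}(C_{q^mp^n})|\ \leqslant\ 32^{(m+1)(n+1)}\,B(m,m,n,n)^{1/4}.
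$$
Since $\log B(m,m,n,n)$ has order $mn\min(m,n)$, the two sides have asymptotically equal logarithms whenever $m,n\to\infty$. At this scale, counting $N_\infty$ operads for two primes is therefore the same problem as counting solid partitions in such a box, for which no formula is known.

We begin in Section 2 by encoding transfer systems by their canonical generators, following [LR24]. The main idea appears in Section 3. There we embed the Tamari lattice monotonically in the product of a Boolean lattice and the lattice of strict partitions. This compares transfer systems with down-sets for every group with a normal cyclic Sylow subgroup (Theorem 3.4). The inequality above is deduced in Section 4 as Theorem 4.2. It also gives the asymptotics for Quillen model structures on the grid.

In Section 5 we allow any fixed number $d\geqslant2$ of primes and an arbitrary finite group $\Gamma$ of coprime order. Theorem 5.2 shows that, as all the exponents tend to infinity,
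$$
\log\bigl|\mathsf{Tr}(C_{p_1^{n_1}\cdots p_d^{n_d}}\rtimes\Gamma)\bigr|\ \sim\ \frac{\iota(\Gamma)}{2^d}\,\log B(n_1,n_1,\dots,n_d,n_d).
$$
Here $\iota(\Gamma)$ is the number of conjugacy classes of pairs of subgroups $K\leqslant H$ of $\Gamma$. Neither the action nor any other feature of $\Gamma$ affects the leading term.

Section 6 treats long grids, where the answers become explicit. For every fixed $m$, the exponential growth rate of $|\mathsf{Tr}(C_{q^mp^n})|$ in $n$ lies between $2^{\binom{m+2}{2}}$ and $3\cdot2^{\binom{m+2}{2}}$ (Corollary 6.2). When $1\ll m\ll n$, a random $N_\infty$ operad has a limit shape. Up to a negligible proportion of pairs, it has the norm from $C_{q^xp^s}$ to $C_{q^yp^t}$ exactly when $s+t<n$ (Theorem 6.3).

## 2. Transfer systems and separated sets

**Definition 2.1.** A *transfer system* for a finite group $G$ is a conjugation invariant partial order $\to$ on $\operatorname{Sub}(G)$ which refines inclusion and is closed under *restriction*: if $K\to H$ and $L\leqslant H$, then $K\cap L\to L$.

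We identify transfer systems for $C_{p^n}$ and $C_{q^mp^n}$ with relations on $[n]$ and $[m]\times[n]$.

**Definition 2.2.** Let $P(G)$ be the set of conjugacy classes $[K,H]$ of pairs $K\leqslant H$ of subgroups of $G$. Put $[K,H]\leqslant[K',H']$ if representatives can be chosen with $K\leqslant K'$ and $H\leqslant H'$. A class is *proper* if $K\neq H$. We write $\iota(G)=|P(G)|$, and $c(G)$ for the number of conjugacy classes of subgroups.

A set $A$ of proper classes is *separated* if, whenever two distinct classes in $A$ have representatives with $K\leqslant K'$ and $H\leqslant H'$, these representatives satisfy $H\leqslant K'$.

For lattices, separated sets are the elevating sets of [LR24], and Proposition 2.4 below is due to Luo–Rognerud. We give a direct proof for groups, as we will reuse the argument.

**Lemma 2.3.** *For $K<H$, let $\mathcal T_{K,H}$ consist of the pairs $K'\leqslant H'$ such that, for all $g\in G$, the inclusions $K^g\leqslant K'$ and $H^g\leqslant H'$ imply $H^g\leqslant K'$. Then $\mathcal T_{K,H}$ is a transfer system which does not contain $(K,H)$.*

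*Proof.* Reflexivity, invariance and the last claim are clear. Suppose that $(K',H')$ and $(H',M')$ lie in $\mathcal T_{K,H}$, with $K^g\leqslant K'$ and $H^g\leqslant M'$. The second pair gives $H^g\leqslant H'$, and then the first gives $H^g\leqslant K'$. This is transitivity. If instead $L\leqslant H'$, $K^g\leqslant K'\cap L$ and $H^g\leqslant L$, then $H^g\leqslant K'\cap L$. This is restriction. ∎

**Proposition 2.4.** *Sending a separated set to the transfer system it generates is a bijection onto $\mathsf{Tr}(G)$.*

*Proof.* Given a transfer system, choose a generating set $A$ of proper classes for which the sum of the indices $|H:K|$ is least. Suppose that distinct classes of $A$ have representatives with $K\leqslant K'$, $H\leqslant H'$ and $M:=K'\cap H\neq H$. Then $M\to H$ is a restriction of $K'\to H'$, and $K\to M$ is a restriction of $K\to H$. We may therefore replace $[K,H]$ by $[K,M]$, or delete it if $K=M$. This lowers the sum, a contradiction. So $A$ is separated.

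Now let $A\neq A'$ be separated, and let $[K,H]$ be maximal in their symmetric difference, say with $[K,H]\in A$. Every class of $A'$ lying above $[K,H]$ also belongs to $A$. As $A$ is separated, $A'$ is contained in $\mathcal T_{K,H}$. Hence $A'$ does not generate $K\to H$. ∎

For a finite poset $X$, let $2^{\alpha(X)}$ be the number of its antichains, or equivalently of its down-sets. Let $\operatorname{ht}(X)$ be the largest size of a chain in $X$. The function $\alpha$ is monotone and subadditive on induced subposets, and $X$ is a union of $\operatorname{ht}(X)$ antichains. Consequently
$$
\alpha(X\times Y)\leqslant|Y|\,\alpha(X),\qquad \alpha(X)\geqslant|X|/\operatorname{ht}(X).\tag{2.5}
$$

Put $\square_n=[n-1]\times[n-1]$ and $\Delta_n=\{(s,t)\in\square_n: s\leqslant t\}$, with the product order. Then $P(C_{p^n})=\Delta_{n+1}$, and its proper part is isomorphic to $\Delta_n$.

An antichain in $\Delta_n$ is a strictly nested family of intervals. It is determined by its set of endpoints, which is an arbitrary subset of $[n-1]$: match the $i$-th smallest point with the $i$-th largest. Thus $\alpha(\Delta_n)=n$. Also $\alpha(\square_n)=\log\binom{2n}{n}\leqslant2n$.

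**Lemma 2.6.** *If $G=C_N\rtimes\Gamma$ with $\gcd(N,|\Gamma|)=1$, then $P(G)\cong P(C_N)\times P(\Gamma)$.*

*Proof.* Let $K\leqslant H$ meet $C_N$ in $C_a\leqslant C_b$, and let their images in $\Gamma$ be $\bar K\leqslant\bar H$. All subgroups of $C_N$ are normal in $G$. By the Schur–Zassenhaus theorem we can conjugate by an element of $C_N$ to arrange that $H=C_b\bar H$. A complement of $C_a$ in $K$ is then a complement of $C_b$ in $C_b\bar K$. So a further conjugation by an element of $C_b$ gives $K=C_a\bar K$.

Every class therefore has a *standard representative* $(C_a\bar K,C_b\bar H)$. Inclusions between standard representatives can be read off in each factor. It follows that $[K,H]\mapsto([C_a,C_b],[\bar K,\bar H])$ is an order isomorphism. ∎

Suppose now that $G=C_{p^n}\rtimes\Gamma$ with $p\nmid|\Gamma|$. We write the elements of $P(G)$ as $(s,t;f)$, where $0\leqslant s\leqslant t\leqslant n$ and $f\in P(\Gamma)$. For $A\subseteq P(G)$, put $A_f=\{(s,t):(s,t;f)\in A\}$.

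**Lemma 2.7.** *Let $A\subseteq P(G)$ be separated.*

*(a) If $(s,t;f)<(s',t';f')$ both lie in $A$, then $t\leqslant s'$.*

*(b) If $f$ is proper then $A_f$ is an antichain. Otherwise $A_f$ is a separated set for $C_{p^n}$.*

*(c) For each $s$, the set $\{f:(s,s;f)\in A\}$ is a separated set for $\Gamma$.*

*Moreover, $\log|\mathsf{Tr}(G)|\leqslant(n+1)(\iota(\Gamma)+c(\Gamma))$.*

*Proof.* For nested standard representatives, separation says that $t\leqslant s'$ and $\bar H\leqslant\bar K'$. This gives (a) and (c). When $f=f'$ it forces $\bar K=\bar H$, which gives (b). By (b) there are at most $2^{n+1}$ choices for $A_f$ when $f$ is proper, and at most $\mathrm{Cat}(n+1)\leqslant4^n$ otherwise. ∎

## 3. Straightening the Tamari lattice

Every antichain of proper classes is separated, which bounds $|\mathsf{Tr}(G)|$ from below. For abelian $G$ this bound is the size of the *spine* of $\mathsf{Tr}(G)$, as described in [LR24]. Our aim is an inequality in the opposite direction.

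Let $\Lambda_n$ be the set of subsets of $\{1,\dots,n\}$, regarded as strict partitions $\lambda_1>\lambda_2>\cdots$ and padded with zeros. We order it by $\lambda\leqslant\mu$ if $\lambda_j\leqslant\mu_j$ for all $j$. Taking shifted diagrams identifies $\Lambda_n$ with the lattice of down-sets of $\Delta_n$.

We can also view $\lambda$ as a walk from $0$ with $n$ steps $\pm1$, whose $i$-th step is up when $n+1-i\in\lambda$. The order then becomes pointwise comparison of walks, so $\Lambda_n$ is self-dual. Hence, for any finite poset $Q$,
$$
2^{\alpha(\Delta_n\times Q)}=\#\{\text{order-preserving maps }Q\to\Lambda_n\}.\tag{3.1}
$$

For a transfer system $\mathcal R$ on $[n]$, define
$$
\gamma_{\mathcal R}(t)=\#\{s<t: s\not\to t\},\qquad Z(\mathcal R)=\{1\leqslant t\leqslant n: t-1\not\to t\},
$$
and let $\lambda(\mathcal R)=\{\gamma_{\mathcal R}(t):t\in Z(\mathcal R)\}$.

The set $Z(\mathcal R)$ is the canopy, as studied in [PRV17]. The pair $(Z,\lambda)$ is a version of the classical description of a Dyck path by its ascents and descents [DV84]. What matters for us is that it is monotone.

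**Proposition 3.2.** *The map $\mathcal R\mapsto(Z(\mathcal R),\lambda(\mathcal R))$ is an order-reversing injection*
$$
\mathsf{Tr}([n])\longrightarrow 2^{\{1,\dots,n\}}\times\Lambda_n,
$$
*where the first factor is ordered by inclusion.*

*Proof.* Write $\gamma=\gamma_{\mathcal R}$ and $\Sigma_t=\{s:s\to t\}$, so that $|\Sigma_t|=t+1-\gamma(t)$. We claim that $\Sigma_t\smallsetminus\{t\}$ is an initial segment of $\Sigma_{t-1}$. Indeed, if $s\to t$ and $s<t$, then $s\to t-1$ by restriction. If also $s'\in\Sigma_{t-1}$ and $s'<s$, then $s'\to s$ by restriction, and so $s'\to t$.

This initial segment omits $\gamma(t)-\gamma(t-1)$ elements of $\Sigma_{t-1}$. It omits none exactly when $t-1\to t$. So $\gamma$ starts at $\gamma(0)=0$, is weakly increasing, and jumps exactly at the elements of $Z(\mathcal R)$. Thus $Z(\mathcal R)$ and $\lambda(\mathcal R)$ determine $\gamma$. In turn $\gamma$ determines $\Sigma_0,\Sigma_1,\dots,\Sigma_n$ inductively. This proves injectivity.

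If $\mathcal R\subseteq\mathcal R'$, then $Z(\mathcal R')\subseteq Z(\mathcal R)$ and $\gamma_{\mathcal R'}\leqslant\gamma_{\mathcal R}$. Let $t'$ be the $j$-th largest element of $Z(\mathcal R')$. The $j$-th largest element $t$ of $Z(\mathcal R)$ exists and satisfies $t\geqslant t'$. Therefore
$$
\lambda_j(\mathcal R')=\gamma_{\mathcal R'}(t')\leqslant\gamma_{\mathcal R}(t')\leqslant\gamma_{\mathcal R}(t)=\lambda_j(\mathcal R).\qquad∎
$$

**Example 3.3.** For $n=2$ the map is as follows.

| non-identity relations | $Z$ | $\lambda$ |
|---|---|---|
| none | $\{1,2\}$ | $(2,1)$ |
| $0\to1$ | $\{2\}$ | $(2)$ |
| $1\to2$ | $\{1\}$ | $(1)$ |
| $0\to1,\ 0\to2$ | $\{2\}$ | $(1)$ |
| all | $\varnothing$ | $\varnothing$ |

Both factors in Proposition 3.2 have $2^n$ elements. However, the Boolean factor has height only $n+1$, so it receives comparatively few monotone maps from a tall poset. This is what makes the following comparison useful.

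**Theorem 3.4.** *Let $G=C_{p^n}\rtimes\Gamma$ with $n\geqslant1$ and $p\nmid|\Gamma|$, and put $Q=P(\Gamma)$. Then*
$$
0\ \leqslant\ \log|\mathsf{Tr}(G)|-\alpha(\Delta_n\times Q)\ \leqslant\ n\,\alpha(Q)+(n+1)\log|\mathsf{Tr}(\Gamma)|.
$$

*Proof.* The classes $(s,t;f)$ with $s<t$ are proper and form a copy of $\Delta_n\times Q$. Its antichains are separated, which gives the first inequality.

For the second, let $A$ be separated. By Lemma 2.7(c) there are at most $|\mathsf{Tr}(\Gamma)|^{n+1}$ choices for the elements of $A$ with $s=t$. Let $A^+$ consist of the remaining elements. For $f\in Q$, let $\rho_A(f)$ be the transfer system on $[n]$ generated by
$$
\{(s',t'):(s',t';f')\in A^+\text{ for some }f'\geqslant f\}.
$$
Then $\rho_A\colon Q\to\mathsf{Tr}([n])$ is order-reversing.

We claim that $\rho_A$ determines $A^+$. Suppose that $A_1^+\neq A_2^+$, and let $(s,t;f)$ be maximal in their symmetric difference, say with $(s,t;f)\in A_1^+$. Consider any $(s',t';f')\in A_2^+$ with $f'\geqslant f$. If $(s,t)\leqslant(s',t')$, then this element lies in $A_1$ by maximality, and Lemma 2.7(a) gives $t\leqslant s'$. So every generator of $\rho_{A_2}(f)$ lies in the transfer system $\mathcal T_{s,t}$ on $[n]$ given by Lemma 2.3. Hence $(s,t)$ belongs to $\rho_{A_1}(f)$ but not to $\rho_{A_2}(f)$, proving the claim.

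By Proposition 3.2, $\rho_A$ is determined by the order-preserving maps $Z\circ\rho_A$ and $\lambda\circ\rho_A$. The first amounts to $n$ up-sets of $Q$, giving at most $2^{n\alpha(Q)}$ choices. By (3.1) there are at most $2^{\alpha(\Delta_n\times Q)}$ choices for the second. ∎

## 4. Enumerating transfer systems for $C_{q^mp^n}$

We pass from triangles to squares by a standard reflection argument.

**Lemma 4.1.** *For every finite poset $Q$,*
$$
2\alpha(\Delta_n\times Q)-n\,\alpha(Q)\ \leqslant\ \alpha(\square_n\times Q)\ \leqslant\ 2\alpha(\Delta_n\times Q).
$$

*Proof.* The poset $\square_n\times Q$ is the union of two copies of $\Delta_n\times Q$, which meet in the diagonal $[n-1]\times Q$. This gives the upper bound.

Every covering relation lies within one of the two copies. So a down-set of $\square_n\times Q$ is the same as a pair of down-sets of $\Delta_n\times Q$ which agree on the diagonal. Let $N_I$ be the number of down-sets of $\Delta_n\times Q$ that meet the diagonal in $I$. By (2.5) there are at most $2^{n\alpha(Q)}$ possible sets $I$. The Cauchy–Schwarz inequality now gives
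$$
2^{\alpha(\square_n\times Q)}=\sum_IN_I^2\ \geqslant\ 2^{-n\alpha(Q)}\Bigl(\sum_IN_I\Bigr)^2.\qquad∎
$$

We can now prove the inequality from the introduction.

**Theorem 4.2.** *For all $m,n\geqslant1$,*
$$
0\ \leqslant\ \log|\mathsf{Tr}(C_{q^mp^n})|-\tfrac14\log B(m,m,n,n)\ \leqslant\ 5(m+1)(n+1).
$$

*Proof.* Put $a=\alpha(\Delta_n\times\Delta_m)$. We apply Theorem 3.4 with $\Gamma=C_{q^m}$, for which $Q=\Delta_{m+1}$, $\alpha(Q)=m+1$ and $\log|\mathsf{Tr}(\Gamma)|\leqslant2m$. Since $\Delta_{m+1}\smallsetminus\Delta_m$ has $m+1$ elements, we have $a\leqslant\alpha(\Delta_n\times Q)\leqslant a+n(m+1)$. Thus
$$
a\ \leqslant\ \log|\mathsf{Tr}(C_{q^mp^n})|\ \leqslant\ a+2n(m+1)+2m(n+1).
$$
Two applications of Lemma 4.1 give
$$
4a\ \geqslant\ \alpha(\square_n\times\square_m)\ \geqslant\ 2\alpha(\square_n\times\Delta_m)-2mn\ \geqslant\ 4a-4mn.
$$
As $\alpha(\square_n\times\square_m)=\log B(m,m,n,n)$, the difference in the statement lies between $0$ and $5mn+2m+2n$. ∎

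For $m\leqslant n$, the inequalities (2.5) give $m^2n/4\leqslant\log B(m,m,n,n)\leqslant2m^2n$. The error in Theorem 4.2 is therefore of lower order.

**Corollary 4.3.** *Uniformly for $n\geqslant m\geqslant1$, the number of homotopy types of $N_\infty$ operads for $C_{q^mp^n}$ is*
$$
B(m,m,n,n)^{\frac14+O(1/m)}.
$$

Down-sets of a box are stepped surfaces with fixed boundary values. The variational principle for random surfaces, which goes back to [She05], includes the convergence of the normalized logarithm of the partition function. We need only the following case of it, and only for Corollaries 4.5 and 5.3.

**Proposition 4.4** ([Lam21, §8], [LT20, Theorem 4.10]). *For $D\geqslant3$ and positive reals $a_1,\dots,a_D$, the limit*
$$
\beta(a_1,\dots,a_D)=\lim_{n\to\infty}n^{1-D}\log B(\lfloor a_1n\rfloor,\dots,\lfloor a_Dn\rfloor)
$$
*exists.*

The limit is positive by (2.5).

**Corollary 4.5.** *If $n\to\infty$ and $m/n\to\theta>0$, then*
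$$
\log|\mathsf{Tr}(C_{q^mp^n})|\sim\tfrac14\,\beta(\theta,\theta,1,1)\,n^3.
$$
*In particular $|\mathsf{Tr}(C_{q^np^n})|=2^{(\kappa+o(1))n^3}$ for a constant $\kappa$ with*
$$
\tfrac16\ \leqslant\ \kappa\ \leqslant\ \tfrac98\log3-\tfrac32\ <\ 0.284.
$$

*Proof.* For $m=O(n)$, changing $m$ by one changes $\log B(m,m,n,n)$ by $O(n^2)$, by subadditivity and (2.5). So the first claim follows from Theorem 4.2 and Proposition 4.4.

The middle rank of $[n-1]^4$ has $(\frac23+o(1))n^3$ elements, which gives the lower bound on $\kappa$. For the upper bound, use $B(n,n,n,n)\leqslant B(n,n,n)^n$. MacMahon's formula [Mac16] gives $\log B(n,n,n)\sim(\frac92\log3-6)n^2$. ∎

**Remark 4.6.** The Monte Carlo estimates for boxed solid partitions in [WMDB02] suggest that $\kappa\approx0.21$. A formula for $|\mathsf{Tr}([n]\times[n])|$ explicit enough to yield its growth would evaluate $\beta(1,1,1,1)$, which is not known. This helps to explain why exact enumeration on the grid has been hard.

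Model structures on $[n]$ were counted in [BOOR23]. On the grid they have the same asymptotics as transfer systems.

**Corollary 4.7.** *For $m,n\geqslant1$, the number of Quillen model structures on $[m]\times[n]$ lies between $B(m,m,n,n)^{1/4}$ and $128^{(m+1)(n+1)}B(m,m,n,n)^{1/4}$.*

*Proof.* Transfer systems on a finite lattice are exactly the right classes of weak factorization systems [FOO+22, Theorem 4.13]. So each is the class of fibrations of a model structure in which every map is a weak equivalence. This gives the lower bound.

Conversely, a model structure is determined by its acyclic fibrations, which form a transfer system, and its weak equivalences $W$. We recall from [DZ21] why $W$ is determined by the covering relations it contains. Let $x\leqslant y\leqslant z$ with $x\to z$ in $W$. Factor this map as an acyclic cofibration $x\to u$ followed by an acyclic fibration $u\to z$. Then $u\wedge y\to u$ is a pushout of the first map, and $u\wedge y\to y$ is a pullback of the second. By two-out-of-three, $x\to y$ and $y\to z$ lie in $W$.

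There are fewer than $2(m+1)(n+1)$ covering relations, so Theorem 4.2 gives the upper bound. ∎

## 5. Enumerating transfer systems for $C_N\rtimes\Gamma$

To handle a general $\Gamma$, we show that a factor of small height contributes only through its cardinality.

**Lemma 5.1.** *Let $X$ and $Q$ be nonempty finite posets, and let $h=\operatorname{ht}(Q)$. Then*
$$
0\ \leqslant\ |Q|\,\alpha(\Delta_n\times X)-\alpha(\Delta_n\times X\times Q)\ \leqslant\ 6\,|Q|\,|X|\sqrt{nh}.
$$

*Proof.* The first inequality is (2.5). The second is trivial if $6\sqrt{nh}\geqslant n$, so assume otherwise. Put $b=\lceil\sqrt{n/h}\,\rceil$ and $\ell=n-2bh$. Then $2bh\leqslant4\sqrt{nh}$, so $\ell>0$.

By (3.1), $2^{\alpha(\Delta_\ell\times X)}$ counts the order-preserving families $(w_x)_{x\in X}$ of walks of length $\ell$. Truncating walks shows that
$$
\alpha(\Delta_\ell\times X)\geqslant\alpha(\Delta_n\times X)-2bh|X|.
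$$

For each family, record the integers $\lfloor w_x(jb)/b\rfloor$ for all $x$ and $0\leqslant j\leqslant\ell/b$. Consecutive entries differ by at most one, so there are at most $4^{|X|n/b}$ records. Let $\mathcal W$ be the set of families with the most common record. Then
$$
\log|\mathcal W|\ \geqslant\ \alpha(\Delta_n\times X)-(2bh+2n/b)|X|\ \geqslant\ \alpha(\Delta_n\times X)-6|X|\sqrt{nh}.
$$
Any $w,w'\in\mathcal W$ satisfy $|w_x-w'_x|<3b$ at all times, for every $x$.

Fix a strictly increasing map $r\colon Q\to[h-1]$, and choose a family $w^f\in\mathcal W$ freely for each $f\in Q$. To each walk $w^f_x$, prepend $2b\,r(f)$ up steps followed by $2b(h-r(f))$ down steps. If $f<f'$, then the prefix for $f$ lies weakly below the prefix for $f'$, and it ends at least $4b$ lower. So we obtain an order-preserving family of walks of length $n$, indexed by $X\times Q$. The $|\mathcal W|^{|Q|}$ choices give distinct families. ∎

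**Theorem 5.2.** *Let $N=p_1^{n_1}\cdots p_d^{n_d}$, where the $p_i$ are distinct primes, $d\geqslant2$, and $n_1\geqslant\dots\geqslant n_d\geqslant1$. Let $\Gamma$ be a finite group of order prime to $N$, acting on $C_N$ in any way. Then*
$$
\log|\mathsf{Tr}(C_N\rtimes\Gamma)|=\Bigl(\frac{\iota(\Gamma)}{2^d}+O\bigl(n_d^{-1}+n_1^{-1/2}\bigr)\Bigr)\log B(n_1,n_1,\dots,n_d,n_d).
$$
*The implied constant depends only on $d$ and $\iota(\Gamma)$.*

*Proof.* Put $V=\prod_in_i^2$. By (2.5), the logarithm on the right is at least $V/(2dn_1)$. So errors of size $O(V/(n_1n_i))$ with $i\geqslant2$, or of size $O(V/n_1^{3/2})$, are acceptable.

Write $G=C_N\rtimes\Gamma=C_{p_1^{n_1}}\rtimes\Gamma'$ and $\Gamma'=C_{p_2^{n_2}}\rtimes\Gamma''$. By Lemma 2.6,
$$
P(\Gamma')=X\times P(\Gamma),\qquad\text{where }X=\textstyle\prod_{i\geqslant2}\Delta_{n_i+1}.
$$
By (2.5) and Lemma 2.7, both $\alpha(P(\Gamma'))$ and $\log|\mathsf{Tr}(\Gamma')|$ are at most $2(n_2+1)\iota(\Gamma'')=O(V/(n_1^2n_2))$. Theorem 3.4 therefore gives
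$$
\log|\mathsf{Tr}(G)|=\alpha(\Delta_{n_1}\times X\times P(\Gamma))+O(V/(n_1n_2)).
$$
By Lemma 5.1, the main term here is $\iota(\Gamma)\,\alpha(\Delta_{n_1}\times X)+O(V/n_1^{3/2})$.

For $i=2,\dots,d$ in turn, we replace the factor $\Delta_{n_i+1}$ first by $\Delta_{n_i}$ and then by $\square_{n_i}$. The product $Y$ of the other factors contains the factor $\Delta_{n_1}$, so $\alpha(Y)=O(V/(n_1n_i^2))$ by (2.5). The first replacement changes $\alpha$ by at most $(n_i+1)\alpha(Y)$. By Lemma 4.1, the second doubles $\alpha$ up to an error of $n_i\alpha(Y)$. Both errors are $O(V/(n_1n_i))$.

Finally we replace $\Delta_{n_1}$ by $\square_{n_1}$. This doubles $\alpha$ up to an error of $n_1\alpha(\prod_{i\geqslant2}\square_{n_i})=O(V/(n_1n_2))$. After these $d$ doublings we have reached $\alpha(\prod_i\square_{n_i})=\log B(n_1,n_1,\dots,n_d,n_d)$. ∎

**Corollary 5.3.** *Fix $d\geqslant2$, the group $\Gamma$, and positive reals $a_1,\dots,a_d$. If $n_i=\lfloor a_in\rfloor$ and $n\to\infty$, then*
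$$
\log|\mathsf{Tr}(C_N\rtimes\Gamma)|\sim2^{-d}\,\iota(\Gamma)\,\beta(a_1,a_1,\dots,a_d,a_d)\,n^{2d-1}.
$$

**Example 5.4.** We have $\iota(C_2)=3$. So for odd $N$ with a fixed number $d\geqslant2$ of prime factors, whose exponents all tend to infinity, the dihedral group $D_N$ of order $2N$ satisfies
$$
\log|\mathsf{Tr}(D_N)|\sim\log|\mathsf{Tr}(C_{2N})|\sim3\log|\mathsf{Tr}(C_N)|.
$$

Primes whose exponents stay bounded can be absorbed into $\Gamma$. So Theorem 5.2 applies as soon as two exponents grow. It fails for $d=1$, since $\log\mathrm{Cat}(n+1)\sim2n$ while $\frac12\log B(n,n)\sim n$. For a single growing exponent we have the following explicit bounds.

**Proposition 5.5.** *Let $G=C_{p^n}\rtimes\Gamma$ with $n\geqslant1$ and $p\nmid|\Gamma|$, and let $h=\operatorname{ht}P(\Gamma)$. Then*
$$
\iota(\Gamma)\bigl(n-6\sqrt{nh}\bigr)\ \leqslant\ \log|\mathsf{Tr}(G)|\ \leqslant\ \bigl(\iota(\Gamma)+c(\Gamma)\bigr)(n+1).
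$$

*Proof.* The upper bound is in Lemma 2.7. For the lower bound, combine Theorem 3.4 with Lemma 5.1, taking $X$ to be a point. ∎

## 6. Long grids and typical transfer systems

We return to $C_{q^mp^n}$, now with $n$ much larger than $m$. Here $f$ runs over the $\binom{m+2}{2}$ pairs $(x,y)$ with $0\leqslant x\leqslant y\leqslant m$, and $(s,t;f)$ is the relation $(x,s)\to(y,t)$. In this case the term $c(\Gamma)=m+1$ in the growth rate of Proposition 5.5 can be replaced by an absolute constant.

**Theorem 6.1.** *For all $m\geqslant0$ and $n\geqslant1$,*
$$
\binom{m+2}{2}\Bigl(n-6\sqrt{(2m+1)n}\Bigr)\leqslant\log|\mathsf{Tr}(C_{q^mp^n})|\leqslant\Bigl(\binom{m+2}{2}+\log3\Bigr)n+m(m+1)\log(n+2).
$$

*Proof.* The lower bound is Proposition 5.5. For the upper bound, we encode a separated set $A$ as a word of length $n$.

For proper $f$, the intervals in $A_f$ are strictly nested. Record the innermost one, $(s_f,t_f)$, or else record that $A_f$ is empty and put $s_f=0$. There are at most $(n+2)^{m(m+1)}$ possible records. Fix one, and let $A'$ be obtained from $A$ by deleting the recorded elements. Every element of $A'$ has $s<t$.

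For $1\leqslant e\leqslant n$, put
$$
X_e=\{f:(e-1,t;f)\in A'\text{ for some }t\},\qquad Y_e=\{f:(s,e;f)\in A'\text{ for some }s\}.
$$
By Lemma 2.7(a), any two intervals in $A'_f$ are strictly nested or have disjoint interiors. For each $e$ in turn, write an opening bracket if $f\in X_e$, and then a closing bracket if $f\in Y_e$. Matching the brackets recovers $A'_f$. It therefore suffices to show that each pair $(X_e,Y_e)$ takes at most $3\cdot2^{\binom{m+2}{2}}$ values.

Fix $e$, and let $U$ be the set of proper $f$ with $e\leqslant s_f$. This set depends only on the record. There are two constraints.

1. The proper members of $X_e$ lie in $U$, and no member of $Y_e$ lies in $U$. This holds because the intervals of $A'_f$ strictly contain $(s_f,t_f)$.
2. No member $f'$ of $Y_e$ is strictly below a member $f$ of $X_e$. Otherwise we would have $(s,e;f')<(e-1,t;f)$ in $A$, contrary to Lemma 2.7(a).

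Let $k=1+\max\{x:(x,y)\in X_e\}$, with $k=0$ if $X_e$ is empty. By the second constraint, every $(x,y)\in Y_e$ has $y\geqslant k$, with one possible exception. The element $(k-1,k-1)$ may lie in $Y_e$, provided it is the only member of $X_e$ with first coordinate $k-1$. In that case we delete it from both sets. Given $k$, this deletion is reversible, since it is the only way for $X_e$ to have no member with first coordinate $k-1$.

After this adjustment,
$$
X_e\subseteq\{(x,y):x<k,\text{ and }(x,y)\in U\text{ or }x=y\},\qquad Y_e\subseteq\{(x,y)\notin U:y\geqslant k\}.
$$
The two sets on the right have $\binom{m+2}{2}-\delta(k)$ elements in total, where
$$
\delta(k)=\#\{(x,y)\in U:x\geqslant k\}+\#\{(x,y)\notin U:x<y<k\}.
$$
It remains to prove that $\sum_{k=0}^{m+1}2^{-\delta(k)}\leqslant3$.

If $k<k'$, then every pair with $k\leqslant x<y<k'$ is counted by $\delta(k)$ or by $\delta(k')$. Hence $\delta(k)+\delta(k')\geqslant\binom{k'-k}{2}$. List the values of $\delta$ in increasing order as $\delta_0\leqslant\delta_1\leqslant\cdots$. Among any $j+1$ values of $k$, two differ by at least $j$. So for $j\geqslant1$ we have $\delta_j\geqslant\lceil j(j-1)/4\rceil\geqslant j-1$. The sum is therefore at most $1+\sum_{j\geqslant1}2^{1-j}=3$. ∎

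**Corollary 6.2.** *For every fixed $m$,*
$$
2^{\binom{m+2}{2}}\leqslant\liminf_{n\to\infty}|\mathsf{Tr}(C_{q^mp^n})|^{1/n}\leqslant\limsup_{n\to\infty}|\mathsf{Tr}(C_{q^mp^n})|^{1/n}\leqslant3\cdot2^{\binom{m+2}{2}}.
$$
*If $m\to\infty$ and $m/n\to0$, then $\log|\mathsf{Tr}(C_{q^mp^n})|\sim\frac12m^2n$.*

Together, Corollaries 4.5 and 6.2 cover every relative rate at which $m$ and $n$ can grow. In the second regime of Corollary 6.2, the count is precise enough to identify the typical transfer system.

**Theorem 6.3.** *Let $m\to\infty$ and $m/n\to0$, and let $\mathcal R$ be a uniformly random transfer system on $[m]\times[n]$. Let $\mathcal H$ be the set of relations $(x,s)\leqslant(y,t)$ with $s+t<n$. Then the expected size of the symmetric difference of $\mathcal R$ and $\mathcal H$ is $o(m^2n^2)$.*

*Proof.* Let $A$ be the separated set generating $\mathcal R$. For proper $f$, let $E_f\subseteq[n]$ be the set of endpoints of the antichain $A_f$. The remaining sets $A_f$ take at most $4^{n(m+1)}$ values jointly. So by Corollary 6.2, the family $(E_f)$ has Shannon entropy $\binom{m+1}{2}(n+1)-o(m^2n)$. This is within $o(m^2n)$ of the largest possible value.

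Fix $k\geqslant1$ and $\varepsilon>0$. Partition all but $O(km)$ of the proper $f$ into *blocks* of the form $\{(x,y),(x,y+1),\dots,(x,y+k-1)\}$, placed consecutively for each $x$. The *deficit* of a block is $k(n+1)$ minus the joint entropy of its sets $E_f$. By subadditivity of entropy, the deficits sum to $o(m^2n)$.

Call a $k$-tuple of subsets of $[n]$ *regular* if the following hold:

- each member $E$ satisfies $\bigl||E\cap I|-|I|/2\bigr|\leqslant\varepsilon n$ for every interval $I\subseteq[n]$;
- the union of the members omits at most $(2^{-k}+\varepsilon)n$ points.

By the Chernoff bound, for large $n$ there are at most $2^{k(n+1)-\eta n}$ irregular tuples, where $\eta=\eta(k,\varepsilon)>0$. A block which is irregular with probability $\pi$ thus has deficit at least $\pi\eta n-1$. It follows that the expected number of irregular blocks is $o(m^2)$.

Suppose that $(x,y)$ lies in a block for which the next block with the same $x$ exists and is regular. In expectation this holds for all but $o(m^2)$ pairs $(x,y)$. Let $s\in E_{(x,y')}$ for some $(x,y')$ in that next block, and let $t'$ be the point matched with $s$. The set $E_{(x,y')}$ has equally many points in $[0,s]$ and in $[t',n]$, so regularity gives $|s+t'-n|\leqslant4\varepsilon n$.

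If $s\leqslant t$ and $s+t<n-4\varepsilon n$, then $t'>t$. So $(x,s)\to(y',t')$ lies in $\mathcal R$, and by restriction so does $(x,s)\to(y,t)$. Hence $\mathcal R$ omits only $O((2^{-k}+\varepsilon)n^2)$ of the relations of $\mathcal H$ over this $(x,y)$. As $k$ and $\varepsilon$ are arbitrary, the expected size of $\mathcal H\smallsetminus\mathcal R$ is $o(m^2n^2)$.

For the reverse difference we use self-duality. Put $(x,s)^\nabla=(m-x,n-s)$. Let $\mathcal R^*$ consist of the relations $u\leqslant v$ such that $v^\nabla\leqslant u^\nabla$ has the left lifting property against $\mathcal R$. By [FOO+22, Theorem 4.21], the map $\mathcal R\mapsto\mathcal R^*$ is a bijection of $\mathsf{Tr}([m]\times[n])$, so $\mathcal R^*$ is also uniformly distributed.

Applying the first part to $\mathcal R^*$, we find that in expectation all but $o(m^2n^2)$ of the relations with $s+t>n$ lift against $\mathcal R$. A non-identity relation does not lift against itself, so the non-identity relations among these do not lie in $\mathcal R$. The identities and the relations with $s+t=n$ number only $O(m^2n)$. ∎

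**Remark 6.4.** Two questions remain open here. We have not shown that the lower and upper limits in Corollary 6.2 agree. We also have no analogue of Theorem 6.3 when $m$ and $n$ are comparable. Theorem 4.2 suggests that the limit shape there is that of a random boxed solid partition.
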